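\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\on}{\operatorname}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\bK}{\mathbb K}
\newcommand{\bH}{\mathbb H}
\newcommand{\bD}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
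\newcommand{\cT}{\mathcal T}
\newcommand{\e}{\varepsilon}
\newcommand{\Hr}{HN^{(r)}}
\newcommand{\RG}{\mathbb R\Gamma}
\newcommand{\Dsg}{D_{\mathrm{sg}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\sHom}{\mathcal Hom}
\newcommand{\End}{\on{End}}
\newcommand{\Perf}{\on{Perf}}
\newcommand{\Spec}{\on{Spec}}
\newcommand{\Kos}{\on{Kos}}
\newcommand{\res}{\on{res}}
\newcommand{\trace}{\on{trace}}
\newcommand{\td}{\on{td}}
\newcommand{\id}{\on{id}}
\newcommand{\hkr}{\on{hkr}}

\begin{document}

\begin{abstract}
We extend Brown--Walker's theorem on Shklyarov's conjecture from isolated hypersurface singularities to complete intersections of any codimension with proper singular locus. The singularity category of such a scheme is in general neither 2-periodic nor proper. We show that its negative cyclic homology nevertheless carries a canonical pairing, of odd degree, and we identify this pairing, sign included, with a Todd-twisted higher residue pairing. We also prove that the pairing is perfect on Hochschild homology for every quasi-projective Gorenstein scheme with proper singular locus over a perfect field.
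\end{abstract}

\title{Shklyarov's conjecture in higher codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Let $f\in Q=\C[x_1,\dots,x_n]$ be a polynomial with $f(0)=0$ whose only critical point is the origin. The matrix factorizations of $f$ form a proper differential $\Z/2$-graded category $mf(Q,f)$, which models the singularity category of $Q/f$. Shklyarov \cite{Shk} showed that K.~Saito's higher residue pairing is $c_fu^n$ times the canonical pairing on the negative cyclic homology of $mf(Q,f)$, for a constant $c_f$. He conjectured that $c_f=(-1)^{n(n+1)/2}$, and Brown and Walker proved this in \cite[Theorem 1.8]{BW}. The purpose of this paper is to extend their theorem to complete intersections of arbitrary codimension. These need not be affine, and their singularities need not be isolated.

\subsection{Background on the canonical pairing}

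The comparison between canonical and residue pairings, which goes back to Polishchuk--Vaintrob \cite{PV}, has been generalized several times since \cite{BW}. Global Landau--Ginzburg models are treated by B.~Kim \cite{Kim} on Hochschild homology and by H.~Kim and T.~Kim \cite{KK} on periodic cyclic homology. Choa--Kim--Sreedhar \cite{CKS} treat Deligne--Mumford stacks.

All of these results concern proper dg-categories, as does the definition of the canonical pairing. The singularity category $\Dsg(X)=D^b(X)/\Perf(X)$ of a hypersurface fits this framework because it is 2-periodic. In codimension two or more there is usually no periodicity. As a $\Z$-graded category, $\Dsg(X)$ is not proper, since stable Ext groups are nonzero in infinitely many degrees. So we must first say what the pairing is.

Call a $\Z$-graded dg-category over a field $k$ \emph{degreewise finite} if each group $H^i\Hom(M,M')$ is finite dimensional. This holds for $\Dsg(X)$ when $X$ is quasi-projective and Gorenstein with proper singular locus. Put $k_r=k[u]/(u^r)$ and $k_\infty=k[[u]]$, and let $\Hr_*$ denote the homology of the negative cyclic complex modulo $u^r$. Thus $HN^{(1)}=HH$ and $HN^{(\infty)}=HN$. In Section \ref{sec:gen} we attach to every degreewise finite dg-category $\cC$ a Morita invariant sesquilinear pairing
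\[
K_\cC:\Hr_*(\cC)\times\Hr_*(\cC)\to k_r
\]
of homological degree $-1$. For $r=1$ it pairs $HH_i$ with $HH_{1-i}$. We keep track of every $r$ because a pairing with values in $k[[u]]$ does not see $u$-torsion.

\subsection{Statement of the results}

Let $k$ be algebraically closed of characteristic $0$. Let $Y$ be a smooth quasi-projective variety of dimension $n$, let $E$ be a vector bundle of rank $c$ on $Y$, and let $X$ be the zero scheme of a regular section of $E$. Assume that the singular locus $Z$ of $X$ is proper. Put
\[
V=\Spec_Y\on{Sym}(E),\qquad N=\dim V=n+c,
\]
and grade $\cO_V$ by placing $E$ in cohomological degree $2$. We regard the section as a function $W$ on $V$, and $Y$ as the zero section of $\pi:V\to Y$. Locally, $X$ has equations $f_1,\dots,f_c$, and $W=\sum f_it_i$. There is a Hochschild--Kostant--Rosenberg (HKR) isomorphism
\[
\e:\Hr_*(\Dsg(X))\xrightarrow{\cong}
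H_*\bigl(\RG(V\setminus Y,\Omega_V^\bullet)[[u]]/u^r,\ ud-dW\bigr).
\]
The twisted de Rham complex on $V\setminus Y$ is supported over $Z$. We may therefore define the \emph{higher residue pairing}
\begin{equation}\label{KW}
K_W(\omega,\omega')=\res\bigl(\td(T_Y\oplus E^\vee)\wedge\partial(\omega\wedge\overline{\omega'})\bigr).
\end{equation}
Here the bar multiplies $\Omega^pu^j$ by $(-1)^{p+j}$, the map $\partial$ is the connecting map to the cohomology of $V$ with supports in $Z$, and $\res$ is Grothendieck's residue. See Section \ref{sec:res} for the conventions, and \cite{KK2} for a description of Saito's pairing in similar terms.

\begin{thm}\label{main}
For $1\le r\le\infty$ and all $a,a'\in\Hr_*(\Dsg(X))$,
\[
K_{\Dsg(X)}(a,a')=(-1)^{N(N+1)/2}\,K_W(\e(a),\e(a')).
\]
\end{thm}

The theorem applies, for instance, to every complete intersection in projective space. It also applies to every isolated complete intersection singularity at the origin of $\mathbb A^n$. In that case the Todd class is $1$, and $\res$ extracts the coefficient of
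\[
\frac{dx_1\cdots dx_n\,dt_1\cdots dt_c}{x_1\cdots x_n\,t_1\cdots t_c}.
\]
In Section \ref{sec:recover} we deduce $c_f=(-1)^{n(n+1)/2}$ from the case $Y=\mathbb A^n$, $c=1$.

We do not obtain a de Rham formula beyond complete intersections, or in positive characteristic. The canonical pairing does, however, remain non-degenerate there.

\begin{thm}\label{perfect}
Let $X$ be a quasi-projective Gorenstein scheme over a perfect field $k$, with proper singular locus. Then each $HH_i(\Dsg(X))$ is finite dimensional, and the canonical pairing
\[
HH_i(\Dsg(X))\times HH_{1-i}(\Dsg(X))\to k
\]
is perfect. More generally, for $r<\infty$, the coefficient of $u^{r-1}$ in $K_{\Dsg(X)}$ pairs $\Hr_i$ perfectly with $\Hr_{3-2r-i}$.
\end{thm}

\subsection{Outline of the proof of Theorem \ref{main}}

Put $T=\pi^{-1}(Z)$, and write $mf_T(W)$ for the category of graded matrix factorizations of $W$ supported on $T$. The quotient $mf_T(W)/mf_Z(W)$ is Morita equivalent to $\Dsg(X)$. We consider the diagram
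\begin{equation}\label{outline}
\xymatrix@C=1.2em{
\Hr(mf_T(W),mf_Z(W))^{\times2}\ar[rr]^-{\e\times\e}\ar[d]_-\star
&&\bH_{T,Z}(W)^{\times2}\ar[d]^-{\omega\wedge\overline{\omega'}}\\
\Hr(mf_T(0),mf_Z(0))\ar[rr]^-\e\ar[d]_-\partial
&&\bH_{T,Z}(0)\ar[d]^-\partial\\
\Hr(mf_Z(0),mf_\emptyset(0))\ar[rr]^-\e\ar[dr]_-{\trace_V}
&&\bH_{Z,\emptyset}(0)\ar[dl]^-{\ (-1)^{N(N+1)/2}\res(\td\wedge-)}\\
&k_r,
}
\end{equation}
in which $\bH_{T,T'}$ is twisted de Rham cohomology with supports in $T\setminus T'$. The proof has three parts:
\begin{enumerate}
\item the left side computes the canonical pairing (Proposition \ref{present});
\item the two squares commute (Section \ref{sec:hkr} and Proposition \ref{mult});
\item the triangle commutes (Theorem \ref{traceres}).
\end{enumerate}

The plan of combining a multiplicative HKR map with a comparison of trace and residue is that of \cite{BW}. The sheafified HKR map follows Efimov \cite{Ef}, and the argument with the diagonal in Theorem \ref{traceres} follows \cite{PV,Ram,Kim}. Defining a residue as a boundary map from infinite to finite dimensional linear algebra is an idea of Tate \cite{Tate}; categorical constructions of this kind appear in \cite{Ef2}. Theorem \ref{perfect} rests on the duality between $HH_*(D^b(X))$ and $HH_*(\Perf(X))$ for proper $X$, found in Preygel's \cite[Corollary B.5.1]{Pre}. Wang--Arunachalam--Keller \cite{WAK} use the analogous duality to compute the Hochschild homology of singularity categories of finite dimensional algebras.

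\section{Generalities on degreewise finite dg-categories}\label{sec:gen}

In this section $k$ is any field. All dg-categories and curved dg-categories are $\Z$-graded and $k$-linear, and we replace them by small models without comment. Morphism complexes are indexed cohomologically and Hochschild complexes homologically.

\subsection{Mixed complexes and the K\"unneth map}

Let $u$ have homological degree $-2$. For a mixed complex $(M,b,B)$, let $\Hr_*(M)$ be the homology of $(M[[u]]/u^r,b+uB)$, where $u^\infty=0$. Quasi-isomorphisms induce isomorphisms for every $r$. Connecting maps, always written $\partial$, are given by lifting a cycle and applying the differential, with no further sign.

For a curved dg-category $\cA$, let $C(\cA)$ be its normalized mixed Hochschild complex, and let $C^{II}(\cA)$ be the version of the second kind, formed with direct products. We have $b=b_2+b_1+b_0$, where $b_0$ is the shuffle product with $1[h]$ and $h$ is the curvature. The signs in $b_2$, $b_1$ and $B$ are those of \cite[\S2.2]{Shk} and \cite{BW}.

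Let $a=a_0[a_1|\cdots|a_l]\in C(\cA)$ and $a'=a'_0[a'_1|\cdots|a'_m]\in C(\cA')$. The \emph{K\"unneth map} is
\[
a\times a'=\on{sh}(a,a')+u\on{Sh}(a,a')\in C(\cA\otimes\cA')[[u]],
\]
where $\on{sh}$ is the shuffle product and
\begin{equation}\label{Sh}
\on{Sh}(a,a')=(-1)^{|a|}\sum\pm1[\cdots].
\end{equation}
The sum runs over all ways of cyclically rotating the words $a_0,\dots,a_l$ and $a'_0,\dots,a'_m$ and then shuffling them so that $a_0$ precedes $a'_0$. The signs are the Koszul signs for the suspended degrees. We also put
\[
\overline{u^ja}=(-u)^j(-1)^{l+\sum_{1\le p<q\le l}(|a_p|+1)(|a_q|+1)}\,a_0[a_l|\cdots|a_1]\in C(\cA^\op)[[u]].
\]

For dg-categories both operations commute with $b+uB$; see \cite[\S4.3]{Lod} and \cite[\S2.2]{Shk}. In the curved case only $b_0$ requires a further check. For $\on{sh}$ and the bar, see \cite[\S\S2.4, 3.4]{BW}. For $\on{Sh}$, inserting $h\otimes1$ in all positions of \eqref{Sh} gives the same terms as inserting $h$ in $a$ and then applying $\on{Sh}$, and likewise for $1\otimes h'$. Both operations extend to $C^{II}$ and are natural for strict functors.

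\subsection{Pairs}

A \emph{pair} $(\cA,\cN)$ is a dg-category with a full subcategory. Put $C(\cA,\cN)=C(\cA)/C(\cN)$, and write $\Hr(\cA,\cN)$ for its homology. Let $q:\cA\to\cA/\cN$ be the Drinfeld quotient \cite{Dr}, and let $q\cN$ be the full subcategory on the objects of $\cN$. By Keller's theorems \cite{Kel}, $C(-)$ is Morita invariant, and the maps
\begin{equation}\label{keller}
C(\cA,\cN)\to C(\cA/\cN,q\cN)\leftarrow C(\cA/\cN)
\end{equation}
are quasi-isomorphisms.

The tensor product of $(\cA,\cN)$ and $(\cA',\cN')$ is $\cA\otimes\cA'$ together with the full subcategory of objects having an entry in $\cN$ or $\cN'$. The K\"unneth map descends to pairs. By naturality it is compatible with \eqref{keller}.

\subsection{The canonical pairing}

Let $\cF$ be the dg-category of complexes of vector spaces whose cohomology is finite dimensional in each degree. Let $\cF^+$, $\cF^-$ and $\cF^b$ be the subcategories where the cohomology is bounded below, bounded above and bounded. The Morita equivalence $k\to\cF^b$ gives an isomorphism
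\[
\trace:\Hr(\cF^b)\xrightarrow{\cong}k_r.
\]

The homotopy category of $\cF$ is a category of graded vector spaces. In it, each object is the sum of an object of $\cF^-$ and one of $\cF^+$, and each morphism from $\cF^-$ to $\cF^+$ factors through $\cF^b$. Hence $\cF^+/\cF^b\to\cF/\cF^-$ is a quasi-equivalence. We obtain a map of degree $-1$:
\[
\tau:\Hr(\cF)\to\Hr(\cF,\cF^-)\xleftarrow{\cong}\Hr(\cF^+,\cF^b)
\xrightarrow{\partial}\Hr(\cF^b)\xrightarrow{\trace}k_r.
\]

\begin{defn}
Let $\cC$ be degreewise finite, and let $\Hom:\cC\otimes\cC^\op\to\cF$ be the functor $(M,M')\mapsto\Hom_\cC(M',M)$. The \emph{canonical pairing} of $\cC$ is
\[
K_\cC(a,a')=\tau\bigl(\Hom_*(a\times\overline{a'})\bigr).
\]
\end{defn}

\begin{lem}\label{modminus}
Let $G,G':(\cA,\cN)\to(\cF,\cF^-)$ be dg-functors of pairs. If there is a natural transformation $G\to G'$ whose cone takes values in $\cF^-$, then $G_*=G'_*$ on $\Hr(\cA,\cN)$.
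\end{lem}

\begin{proof}
By additivity, $G'_*-G_*$ is induced by the cone. This functor factors through the pair $(\cF^-,\cF^-)$, whose Hochschild complex is zero.
\end{proof}

In particular, quasi-fully faithful dg-functors preserve canonical pairings, so $K_\cC$ is Morita invariant. Below, $D^b(X)$, $\Perf(X)$ and $\Dsg(X)$ denote the standard dg-enhancements, and a subscript indicates a support condition.

\begin{prop}\label{present}
Let $X$ be a quasi-projective Gorenstein scheme whose singular locus $Z$ is proper. Then $\Dsg(X)$ is degreewise finite, and
\[
\Hr(\Dsg(X))\cong\Hr(D^b_Z(X),\Perf_Z(X)).
\]
Under this isomorphism,
\[
K_{\Dsg(X)}(a,a')=\trace\bigl(\partial\Hom_*(a\times\overline{a'})\bigr),
\]
where $\Hom$ is now formed in $D^b_Z(X)$ and takes values in the pair $(\cF^+,\cF^b)$.
\end{prop}

\begin{proof}
We use three results of Orlov. The functor $D^b_Z(X)/\Perf_Z(X)\to\Dsg(X)$ is a Morita equivalence, whether or not $X$ is Gorenstein \cite[Lemma 2.6, Proposition 2.7]{Or2}. Since $X$ is Gorenstein and $Z$ is proper, morphism spaces in $\Dsg(X)$ are finite dimensional \cite[\S1]{Or1}. Finally, $\on{Ext}^i_X(M',M)\to H^i\Hom_{\Dsg(X)}(M',M)$ is bijective for $i\gg0$, again because $X$ is Gorenstein \cite[\S1]{Or1}.

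Morphism complexes in $D^b_Z(X)$ lie in $\cF^+$. They lie in $\cF^b$ if either argument is perfect, since $\cO_X$ has finite injective dimension. The map $\Hom_{D^b_Z(X)}\to\Hom_{\Dsg(X)}$ has cone in $\cF^-$. Now apply \eqref{keller} and Lemma \ref{modminus}.
\end{proof}

\section{Hochschild homology of graded matrix factorizations}\label{sec:mf}

In this section and the next, $k$, $Y$, $E$ and $V$ are as in the introduction, and $W$ is any section of $E$. We allow $W=0$ and $c=0$. We give $V$ the topology whose open sets are the Zariski open sets stable under scaling of the fibers, so that $\cO_V$ is a sheaf of graded rings. The affine ones form a basis, so graded quasi-coherent sheaves have their usual cohomology.

For a presheaf of complexes $M$ and a closed set $T$, let $\RG_TM$ be the product totalization of the sections with support in $T$ of its cosimplicial Godement resolution. This functor takes stalkwise quasi-isomorphisms to quasi-isomorphisms and has natural cup products
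\[
\RG_TM\otimes\RG_{T'}M'\to\RG_{T\cap T'}(M\otimes M').
\]
If $T'\subseteq T$, then $\RG_{T'}M\subseteq\RG_TM$, and the quotient computes cohomology with supports in $T\setminus T'$. We write $\RG$ for $\RG_V$.

\subsection{Matrix factorizations}

For $U\subseteq V$ open, let $qmf(U,W)$ be the following curved dg-category. An object is a locally free graded $\cO_U$-module $P$ of finite rank with an endomorphism $\delta$ of degree one. Morphisms are all $\cO_U$-linear maps, the differential is $[\delta,-]$, and the curvature is $\delta^2-W$.

The objects with $\delta^2=W$ form a dg-category $mf(U,W)$. For a closed set $T$, those that are locally contractible off $T$ form $mf_T(U,W)$. We omit $U$ when $U=V$. If $c=0$, then $mf(0)$ consists of the bounded complexes of vector bundles on $Y$.

For a full subcategory $\cA\subseteq mf(W)$, let $\cA^\der$ be the dg-category with the same objects and with morphism complexes $\RG\sHom(P',P)$.

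\begin{lem}\label{derived}
If $\cA$ is closed under tensoring with bounded complexes of vector bundles on $Y$, then $\cA^\der$ is the dg quotient of $\cA$ by $\cA\cap mf_\emptyset(W)$.
\end{lem}

\begin{proof}
Cover $Y$ by the affine non-vanishing loci of sections $\sigma_1,\dots,\sigma_m$ of an ample line bundle. The augmented \v Cech complex of this cover is the colimit of the locally contractible complexes $\Kos(\sigma_1^j,\dots,\sigma_m^j)^\vee$. So the homotopy fiber of $\Hom(-,P)\to\RG\sHom(-,P)$ is a filtered colimit of modules represented by locally contractible objects of $\cA$. Also, $\RG\sHom(-,P)$ is acyclic on such objects. These two properties characterize the quotient \cite[Proposition 1.4]{Dr}.
\end{proof}

Suppose $W$ is a regular section with zero scheme $X$. A theorem of Isik and Shipman \cite{Isik,Ship} (see also \cite{Hir}) gives a quasi-equivalence
\begin{equation}\label{isik}
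mf(W)^\der\simeq D^b(X)
\end{equation}
compatible with restriction to open subsets of $Y$. Thus, for $Z\subseteq X$ closed, $mf_{\pi^{-1}(Z)}(W)$ corresponds to $D^b_Z(X)$.

Moreover, $mf_Y(W)$ corresponds to $\Perf(X)$. To see this we may take $Y$ affine. Then $H^*\Hom(P,P')$ is a finitely generated graded $\cO(V)$-module, so it is bounded exactly when it is supported on $Y$. Boundedness for all $P'$ characterizes the perfect complexes in $D^b(X)$. It follows that $mf_Z(W)$ corresponds to $\Perf_Z(X)$.

\subsection{The HKR map}\label{sec:hkr}

Let $\Omega_W$ be the sheaf of mixed complexes $(\bigoplus_p\Omega^p_{V/k}[p],-dW,d)$. The object $(\cO,0)$ of $qmf$ has as endomorphisms the curved algebra $(\cO,-W)$, and
\[
\hkr(a_0[a_1|\cdots|a_p])=\frac1{p!}\,a_0\,da_1\cdots da_p
\]
defines a morphism of mixed complexes $C^{II}(\cO,-W)\to\Omega_W$. Regarding $mf_T$ and $qmf$ as presheaves, we have for each closed set $T$ a diagram
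\begin{equation}\label{zigzag}
\begin{aligned}
C(mf_T(W))&\to\RG\,C(mf_T)\xleftarrow{\simeq}\RG_TC(mf_T)\to\RG_TC^{II}(qmf)\\
&\xleftarrow{\simeq}\RG_TC^{II}(\cO,-W)\xrightarrow{\hkr}\RG_T\Omega_W.
\end{aligned}
\end{equation}
The first backward arrow is a quasi-isomorphism because $C(mf_T)$ has acyclic stalks off $T$. For the second, $(\cO,-W)\to qmf$ is a pseudo-equivalence on each affine open set, and pseudo-equivalences induce quasi-isomorphisms on $C^{II}$ \cite{PP}.

If $T'\subseteq T$, the diagram for $T'$ embeds termwise in the diagram for $T$. Taking quotients gives the \emph{HKR map}
\[
\e:\Hr(mf_T(W),mf_{T'}(W))\to\bH_{T,T'}(W):=\Hr(\RG_T\Omega_W/\RG_{T'}\Omega_W).
\]
By construction, $\e$ is natural in $(T,T')$ and commutes with pullback and with the connecting maps of triples $T''\subseteq T'\subseteq T$.

\begin{rem}\label{cech}
Suppose $V=\Spec S$ is affine, $T$ is defined by homogeneous elements $z_1,\dots,z_m$, and $r=1$. Let $\check C(z)=\bigotimes_i(S\oplus\alpha_iS[z_i^{-1}])$, where the $\alpha_i$ are exterior variables of cohomological degree one and the differential is left multiplication by $\sum\alpha_i$. In the derived category of dg $S$-modules, both $\RG_T$ and $\check C(z)\otimes_S-$ are right adjoint to the inclusion of the modules supported on $T$. We identify them accordingly. Cup products then correspond to tensor products of \v Cech complexes.

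All maps in \eqref{zigzag} are $S$-linear, with $S$ acting on $a_0$. Hence $\e$ is the unique lift of the HKR map without supports, and may be computed by tensoring that map with $\check C(z)$. This is the definition in \cite[\S3.2]{BW}. For $m=1$, the connecting map sends a cycle $\xi$ on $V\setminus T$ to $-\alpha_1\xi$.
\end{rem}

\begin{prop}\label{hkriso}
If $W$ is a regular section, then $\e$ is an isomorphism for $(T,T')=(V,\emptyset)$, $(Y,\emptyset)$ and $(V,Y)$.
\end{prop}

\begin{proof}
It suffices to treat the first two cases, with $r=1$. By \eqref{isik}, the sources are $HH(D^b(X))$ and $HH(\Perf(X))$. These satisfy Mayer--Vietoris for open covers of $Y$, by localization and excision \cite{Kel,TT}. So do the targets. We may therefore assume that $Y=\Spec Q$ and $V=\Spec S$, with $S=Q[t_1,\dots,t_c]$.

In this situation the maps
\[
C(mf(W))\to C^{II}(qmf(V,W))\leftarrow C^{II}(S,-W)\to\Omega_W(V)
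\]
are quasi-isomorphisms by a theorem of Walker; see \cite{Wal} and \cite[Theorem 2.17]{BW2}. This is the first case.

For the second, let $\Kos(t)$ be the Koszul complex on $t_1,\dots,t_c$, and form the dg quotient $\cC=mf(W)/mf_Y(W)$ over $S$. Since $\Kos(t)\otimes P\in mf_Y(W)$ for every $P$, the functor $\Kos(t)\otimes_S-$ makes each morphism complex of $\cC$ acyclic. Filtering by the length of chains, we see that it makes $C(\cC)$ acyclic. The same is true of $\RG\Omega_W/\RG_Y\Omega_W$. By the first case, it is then true of the cone of the HKR map for $(Y,\emptyset)$. That cone is supported on $t_1=\cdots=t_c=0$, so it is acyclic.
\end{proof}

The case $(V,Y)$ is the isomorphism $\e$ of the introduction.

\subsection{Multiplicativity of the HKR map}

The rule $(P,P')\mapsto\sHom(P',P)$ is a strict functor of curved dg-categories
\[
\sHom:qmf(U,W)\otimes qmf(U,W)^\op\to qmf(U,0).
\]
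It sends matrix factorizations to complexes, and $\sHom(P',P)$ is locally contractible wherever $P$ or $P'$ is. We put
\[
a\star a'=\sHom_*(a\times\overline{a'}).
\]
On forms, the bar operation carries the differential $ud-dW$ to $ud+dW$. So $\omega\wedge\overline{\omega'}$ defines a pairing $\bH_{T,T'}(W)^{\times2}\to\bH_{T,T'}(0)$.

\begin{prop}\label{mult}
For $a,a'\in\Hr(mf_T(W),mf_{T'}(W))$, we have
\[
\e(a\star a')=\e(a)\wedge\overline{\e(a')}\quad\text{in }\bH_{T,T'}(0).
\]
Similarly, when $W=0$, the map $\e$ carries the product induced by the tensor product of complexes, with any supports, to $\wedge$.
\end{prop}

\begin{proof}
Together with cup products, $\star$ defines a pairing on each of the first five terms of \eqref{zigzag}. The maps between these terms respect the pairings on the level of chains, because they are induced by strict functors. It remains to examine $\hkr$.

On $C^{II}(\cO,-W)$, the map $\hkr$ commutes with the bar and takes $\on{sh}$ to $\wedge$. To compute its effect on $\on{Sh}$, note that there are $(l+1)(m+1)\binom{l+m+2}{l+1}$ ways to rotate and shuffle the two words in \eqref{Sh}. Reversing positions shows that $a_0$ precedes $a'_0$ in exactly half of them. So the sum has $(l+m+2)!/(2\,l!\,m!)$ terms. With its sign, each of them maps to
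\[
\frac{da_0\cdots da_l\,da'_0\cdots da'_m}{(l+m+2)!}.
\]
Writing $\omega=\hkr(a)$ and $\omega'=\hkr(a')$, we obtain
\begin{equation}\label{error}
\hkr(a\star a')=\omega\wedge\overline{\omega'}+(-1)^{|a|}\,\frac u2\,d\omega\wedge d\overline{\omega'}.
\end{equation}
By naturality of cup products, \eqref{error} also holds after applying $\RG_T/\RG_{T'}$.

In any mixed complex, $uB=[u\frac{d}{du},\,b+uB]$, and $u\frac d{du}$ is well defined modulo $u^r$. So if $\omega$ and $\omega'$ are cycles, then $u\,d\omega$ is a boundary and $d\overline{\omega'}$ is a cycle. The last term of \eqref{error} is thus a boundary. The proof for tensor products is the same, without the bar.
\end{proof}

\section{Proof of the residue formula}

\subsection{The residue map and the Todd class}\label{sec:res}

Let $Z\subseteq Y$ be a closed subset that is proper over $k$. Grothendieck's trace $H^N_Z(V,\Omega^N_V)\to k$ vanishes on exact forms, and $H^q_Z(V,\Omega^p_V)=0$ for $q>N$. It therefore induces a $k_r$-linear map of degree zero
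\[
\res:\bH_{Z,\emptyset}(0)\to k_r.
\]
We fix its sign as in \cite[\S4.4]{BW}. If $z_1,\dots,z_N$ are homogeneous local coordinates on $V$ at a closed point of $Z$, then, in the notation of Remark \ref{cech},
\begin{equation}\label{normal}
\res\left(\alpha_1\cdots\alpha_N\,\frac{dz_1\cdots dz_N}{z_1\cdots z_N}\right)=1.
\end{equation}

For a bounded complex $F$ of vector bundles on $Y$, put $ch(F)=\e(\id_F[])$, using the case $c=0$, $r=\infty$ of the HKR map. By additivity and Proposition \ref{mult}, $ch$ is a ring homomorphism on $K_0(Y)$. The complex $(\Omega^\bullet_Y[u],ud)$ has an extra grading in which $\Omega^pu^j$ has degree $p-j$. Let $ch_m(F)$ be the component of degree $m$, and let $\td(F)=1+\frac12ch_1(F)+\cdots$ be the usual universal polynomial in these classes. We abbreviate $\pi^*\td(T_Y\oplus E^\vee)$ to $\td$.

Now suppose $W$ is regular, $Z$ is the singular locus of $X$, and $T=\pi^{-1}(Z)$. Locally, $dW=\sum f_i\,dt_i+\sum t_i\,df_i$. At a zero of $dW$ outside $Y$, the $f_i$ vanish and the $df_i$ are linearly dependent, so the point lies in $T$. Thus $\Omega_W$ is acyclic off $T\cup Y$, and
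\[
\bH_{T,Z}(W)\xrightarrow{\cong}\bH_{V,Y}(W).
\]
This identification and the connecting map $\partial:\bH_{T,Z}(0)\to\bH_{Z,\emptyset}(0)$ give the meaning of \eqref{KW}.

\subsection{The class of a point}

The sign in Theorem \ref{main} comes from the next lemma. It is due to Brown--Walker \cite[\S4.6]{BW}; we verify it directly for the diagram \eqref{zigzag}.

\begin{lem}\label{point}
Let $c=0$ and let $y\in Y$ be a closed point. Then the Chern character of $k(y)$, taken with supports in $y$, has residue $(-1)^{N(N+1)/2}$.
\end{lem}

\begin{proof}
The residue has degree zero, so we may set $u=0$. We may also assume that $Y=\Spec S$ and that $z_1,\dots,z_N$ generate the ideal of $y$.

Consider a single Koszul complex $L=S\oplus Se$, with $\delta(e)=z$. Let $i,j:S\to L$ send $1$ to $1$ and to $e$, and let $p,q:L\to S$ be the corresponding projections. Then $i$ and $q$ are closed, $[\delta,j]=zi$, and $[\delta,p]=-zq$. The class $\id_L[]$ lifts to the cycle
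\[
\gamma=\id_L[]+\alpha z^{-1}(jp)[]\in\check C(z)\otimes_SC(\End L).
\]
In $C(mf(0))$, put $w=i[p]-j[q]+i[z|q]$ and $w'=j[p]+j[z|q]$. We have
\begin{align*}
b(i[p])&=(ip)[]-1[]+i[zq],& b(j[q])&=-(jq)[]-1[]+zi[q],\\
b(i[z|q])&=zi[q]-i[zq],& b(j[p])&=-(jp)[]+zi[p]-j[zq],
\end{align*}
and $b(j[z|q])=zi[z|q]-zj[q]+j[zq]-1[z]$. Hence
\[
b(w)=\id_L[],\qquad b(w')=zw-(jp)[]-1[z].
\]
So the boundary of $w+\alpha z^{-1}w'$ is $\gamma+\alpha z^{-1}[z]$, and $\e(\id_L[])=-\alpha\,dz/z$.

By Proposition \ref{mult}, the Chern character of $k(y)$ is $\prod_{m=1}^N(-\alpha_m\,dz_m/z_m)$. By \eqref{normal}, its residue is $(-1)^{N+N(N-1)/2}=(-1)^{N(N+1)/2}$.
\end{proof}

\subsection{Relating the trace and residue maps}

Let $Z\subseteq Y$ be closed and proper. The functor $\RG$ sends $mf_Z(0)$ to $\cF^b$ and $mf_\emptyset(0)$ to acyclic complexes. It thus induces a map
\[
\trace_V:\Hr(mf_Z(0),mf_\emptyset(0))\to k_r.
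\]

\begin{thm}\label{traceres}
We have $\trace_V(a)=(-1)^{N(N+1)/2}\res(\td\wedge\e(a))$ for all $a$.
\end{thm}

Step 1 below is known; see \cite{Ram} for Hochschild homology and \cite{KK,Tu} for periodic cyclic homology. We include it in order to fix the normalizations.

\begin{proof}
We may assume $r<\infty$, since an element of $k_\infty$ is determined by its truncations.

\emph{Step 1: $c=0$, and $Z=Y$ is projective and connected.} By Proposition \ref{hkriso} and Hodge-to-de Rham degeneration, $HN(\Perf Y)$ is free over $k[u]$ and surjects onto $\Hr(\Perf Y)$. It is therefore enough to compare the two functionals on
\[
H=HN(\Perf Y)[u^{-1}]\cong H^*_{\mathrm{dR}}(Y)[u^{\pm1}].
\]
Call the left one $\phi$ and the right one $\phi'$.

On smooth projective varieties, $ch$ is a natural ring homomorphism from $K_0$ to even de Rham cohomology. Evaluating on products of projective spaces shows that $ch(L)=\exp(\lambda c_1(L))$ for all line bundles $L$, with $\lambda$ a constant. By the splitting principle, $ch_m$ is $\lambda^m$ times the classical Chern character component. Lemma \ref{point} shows that $\lambda\ne0$. So the classical Grothendieck--Riemann--Roch theorem holds for $ch$ and $\td$, provided the integral is normalized by $\int ch(k(y))=1$. By Lemma \ref{point}, this integral is $(-1)^{N(N+1)/2}\res$.

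Let $\gamma=ch(\cO_\Delta)\in H\otimes_{k[u^{\pm1}]}H$ be the class of the diagonal. Riemann--Roch for the projection $p_2:Y\times Y\to Y$ gives $(\phi'\otimes1)(\gamma)=1$. On the other hand, $\mathbb Rp_{2*}(F\boxtimes F')=\RG(F)\otimes F'$ naturally in $F$ and $F'$. By Proposition \ref{mult}, the functor $\mathbb Rp_{2*}$ therefore induces $\phi\otimes1$, and so $(\phi\otimes1)(\gamma)=ch(\cO_Y)=1$. Finally, $\gamma=\Delta_*(\td^{-1})$ is a non-degenerate tensor by Poincar\'e duality. Hence $\phi=\phi'$.

\emph{Step 2: $c=0$.} Choose a smooth projective compactification $\overline Y$. Both functionals are compatible with the functors
\[
\Perf_Z(Y)\xleftarrow{\simeq}\Perf_Z(\overline Y)\to\Perf(\overline Y),
\]
so Step 1 applies.

\emph{Step 3: the general case.} Let $V^\circ$ be $V$ with its Zariski topology and no grading. Step 2 applies to $V^\circ$, whose Todd class is $\pi^*\td(T_Y\oplus E^\vee)$.

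Let $\cT$ be the category of bounded complexes of $\mathbb G_m$-equivariant vector bundles on $V$, with all $\cO_V$-linear maps as morphisms, and let $\cT_Z$ consist of those exact off $Z$. Morphisms carry a cohomological degree $p$ and a weight $w$. Graded by $p$, the category $\cT$ is a full subcategory of $mf(V^\circ,0)$. Graded by $p+2w$, it is a full subcategory of $mf(V,0)$.

These two gradings have the same parity. So the two versions of $C(\cT_Z,\cT_\emptyset)$ agree in each weight up to an even shift, and the two trace maps agree. The two HKR maps agree as well. Indeed, both are computed in each weight by the variant of \eqref{zigzag} that has $C(\cT)\xleftarrow{\simeq}C(\cO)$ in place of $C^{II}(qmf)\xleftarrow{\simeq}C^{II}(\cO,0)$, since this variant maps to both diagrams. By Step 2, the theorem holds for all classes coming from $\Hr(\cT_Z,\cT_\emptyset)$.

By Lemma \ref{derived} and Morita invariance, it remains to show that $\cT_Z$ generates $mf_Z(0)^\der$ as a thick subcategory. Since $V$ is regular, $mf(0)^\der$ embeds in the derived category of dg $\cO_V$-modules. Any $P\in mf_Z(0)$ is an extension of its shifted sheaf of boundaries by its sheaf of cycles. These graded coherent sheaves have finite resolutions by graded vector bundles, so $P$ lies in the thick subcategory generated by $\cT$.

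Now choose homogeneous sections $\sigma_1,\dots,\sigma_m$ of line bundles on $V$ that cut out $Z$, and put $L_j=\Kos(\sigma_1^j,\dots,\sigma_m^j)^\vee$. As $P$ is supported on $Z$, the map $\varinjlim P\otimes L_j\to P$ is a quasi-isomorphism. The functor $\RG\sHom(P,-)$ commutes with filtered colimits, so $P$ is a summand of some $P\otimes L_j$. Since $\cT\otimes L_j\subseteq\cT_Z$, we are done.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $Z$ be the singular locus of $X$, and put $T=\pi^{-1}(Z)$. By Proposition \ref{present} and \eqref{isik}, we may regard $a$ and $a'$ as elements of $\Hr(mf_T(W),mf_Z(W))$.

The cohomology sheaf of an object of $mf_T(0)$ is bounded below, and each of its graded pieces is a coherent sheaf on $Y$ supported on $Z$. So $\RG$ maps the pair $(mf_T(0),mf_Z(0))$ to $(\cF^+,\cF^b)$. The morphism complexes of $D^b_Z(X)\simeq mf_T(W)^\der$ are given by $\RG\circ\sHom$. Proposition \ref{present} and the naturality of connecting maps therefore give
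\[
K_{\Dsg(X)}(a,a')=\trace_V\bigl(\partial(a\star a')\bigr).
\]
This is the left side of \eqref{outline}. The upper square of that diagram commutes by Proposition \ref{mult}, the lower square by the construction of $\e$, and the triangle by Theorem \ref{traceres}. The right side is $(-1)^{N(N+1)/2}K_W$ by definition. \qed

\section{Non-degeneracy of the canonical pairing}

In this section $k$ is a perfect field. We need to know that the duality of \cite[Corollary B.5.1]{Pre} can be realized by the pairing that comes from $\Hom$, so we begin by proving it in that form.

\begin{lem}\label{dual}
Let $A$ and $A'$ be dg algebras, with $A$ homologically smooth and degreewise finite. Let $M$ be a dg $A\otimes A'$-module with finite dimensional total cohomology. Assume that
\[
A\to\mathbb R\!\End_{A'}(M)\quad\text{and}\quad A'\to\mathbb R\!\End_A(M)
\]
are quasi-isomorphisms. Then
\[
HH_i(A)\otimes HH_{-i}(A')\xrightarrow{\times}HH_0(A\otimes A')\xrightarrow{M}HH_0(\cF^b)=k
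\]
is a perfect pairing of finite dimensional vector spaces.
\end{lem}

\begin{proof}
We may assume $H^*(M)\ne0$. Let $\cE=\End_k(M)$, and let $\cE_0=M\otimes M^*$ be the ideal of finite rank operators. The inclusion $\cE_0\subseteq\cE$ is a quasi-isomorphism. Write $C(-;-)$ for the Hochschild complex with coefficients. The supertrace on chains of length zero, extended by zero, is a chain map $C(\cE;\cE_0)\to k$. It induces $\trace$ on $HH_*(\cE)=k$, as one checks on a closed idempotent of rank one.

For a semifree $A$-bimodule $F$, consider the $A'$-bimodule $F^\dagger=\Hom_{A^e}(F,\cE_0)$. The shuffle product and evaluation give a pairing
\begin{equation}\label{coeff}
C(A;F)\otimes C(A';F^\dagger)\to C(\cE;\cE_0)\to k
\end{equation}
that is natural in $F$. Call $F$ \emph{good} if \eqref{coeff} induces a perfect pairing of degreewise finite dimensional homology groups. The good bimodules form a thick subcategory.

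For $F=A^e$ we have $C(A;F)\simeq A$ and $F^\dagger=M\otimes M^*$. The dual of $C(A';M\otimes M^*)$ is the bar complex computing $\mathbb R\!\Hom_{A'}(M,M^{**})\simeq\mathbb R\!\End_{A'}(M)$, and the adjoint of \eqref{coeff} is the action map of $A$. So $A^e$ is good. Since $A$ is smooth, a semifree resolution $F$ of the diagonal bimodule is good. For this $F$ we have quasi-isomorphisms of $A'$-bimodules
\[
A'\to\Hom_{A^e}(F,\cE)\leftarrow F^\dagger,
\]
since the middle term is $\mathbb R\!\End_A(M)$. They are compatible with evaluation into $\cE$, so they identify \eqref{coeff} with the pairing in the statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{perfect}]
First let $X$ be any projective scheme, not necessarily Gorenstein, and let $\bD$ be its Grothendieck duality functor. Put $\cB=D^b(X)$, $\cP=\Perf(X)$ and $\cI=\bD(\cP)$. The complex $\Hom_\cB(M',M)$ lies in $\cF^+$, and it lies in $\cF^b$ if $M'\in\cP$ or $M\in\cI$. So $(a,a')=\trace\Hom_*(a\times\overline{a'})$ defines pairings
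\begin{equation}\label{two}
HH_i(\cB)\times HH_{-i}(\cP)\to k,\qquad HH_i(\cI)\times HH_{-i}(\cB)\to k.
\end{equation}

By \cite[Theorem 6.3]{Lun}, $\cB$ has a classical generator $G$ whose endomorphism dg algebra is homologically smooth. Let $P$ be a perfect complex that generates the derived category of quasi-coherent sheaves. The functors $\Hom(-,G)$ and $\Hom(P,-)$, to modules over the respective endomorphism algebras, are fully faithful on $\cB$. So Lemma \ref{dual} applies to $A=\End(G)$, $A'=\End(P)^\op$ and $M=\Hom(P,G)$. Thus the first pairing in \eqref{two} is a perfect pairing of finite dimensional spaces. Applying $\bD$, we see that the second is as well.

Now define
\[
HH_i(\cB,\cI)\times HH_{1-i}(\cB,\cP)\to k,\qquad
\langle a,a'\rangle=\trace\partial\Hom_*(a\times\overline{a'}).
\]
By the Leibniz rule, $\langle a,a'\rangle=(\partial a,a')$ if $a'$ comes from $HH_*(\cB)$, and $\langle a,a'\rangle=\pm(a,\partial a')$ if $a$ does. Hence the long exact sequence of $(\cB,\cI)$ maps to the dual of that of $(\cB,\cP)$, in a diagram that commutes up to sign:
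\[
\xymatrix@C=1.3em{
HH_i(\cI)\ar[r]\ar[d]^\cong&HH_i(\cB)\ar[r]\ar[d]^\cong&HH_i(\cB,\cI)\ar[r]\ar[d]&HH_{i-1}(\cI)\ar[r]\ar[d]^\cong&HH_{i-1}(\cB)\ar[d]^\cong\\
HH_{-i}(\cB)^*\ar[r]&HH_{-i}(\cP)^*\ar[r]&HH_{1-i}(\cB,\cP)^*\ar[r]&HH_{1-i}(\cB)^*\ar[r]&HH_{1-i}(\cP)^*.
}
\]
By the five lemma, $\langle-,-\rangle$ is perfect. By \cite[Lemma 2.6, Proposition 2.7]{Or2} and duality, the relative groups do not change if we require all objects to be supported on the singular locus.

Next let $X$ be as in the theorem, with singular locus $Z$, and apply the above to a projective closure $\overline X$. Since $Z$ is proper, it is open and closed in the singular locus of $\overline X$. Objects with disjoint supports are orthogonal, so $\langle-,-\rangle$ splits as an orthogonal sum, and the summand belonging to $Z$ is perfect. As $X$ is Gorenstein, $\cI_Z=\cP_Z$. By Proposition \ref{present}, this summand is $K_{\Dsg(X)}$.

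Finally, $K_{\Dsg(X)}$ is induced by a $k[[u]]$-sesquilinear pairing of complexes. Indeed, over a field, short exact sequences of mixed complexes split as graded vector spaces, and quasi-isomorphisms of mixed complexes have $k[[u]]$-linear homotopy inverses. The coefficient of $u^{r-1}$ therefore defines a chain map from $C(\Dsg(X))[u]/u^r$ to a shift of its $k$-dual. It respects the finite filtrations by powers of $u$. On each graded piece it is, up to sign, the quasi-isomorphism obtained for $r=1$. So it is a quasi-isomorphism.
\end{proof}

\begin{rem}
Since $\cB/\cI\simeq(\cB/\cP)^\op$, the proof gives $HH_i(\Dsg(X))\cong HH_{1-i}(\Dsg(X))^*$ for every quasi-projective $X$ with proper singular locus. The Gorenstein hypothesis is used only to identify this duality with the intrinsic pairing of $\Dsg(X)$.
\end{rem}

\section{Recovering Brown--Walker's theorem}\label{sec:recover}

For a hypersurface, Theorem \ref{main} concerns the $\Z$-graded singularity category, while Shklyarov's conjecture concerns the $\Z/2$-graded one. We conclude by passing from the first to the second.

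Let $k=\C$, and let $f\in Q$ be as in the first paragraph of the introduction. Let $\eta_{mf}$ be the canonical pairing on the Hochschild homology of the $\Z/2$-graded category $mf(Q,f)$. Write $dx=dx_1\cdots dx_n$ and $f_{x_i}=\partial f/\partial x_i$. As explained in \cite[\S\S1.2, 3.3]{BW}, the constant $c_f$ is characterized by the fact that the $\Z/2$-graded HKR map carries $c_f\eta_{mf}$ to the pairing
\[
\langle g\,dx,h\,dx\rangle_{\res}=\res\left(\alpha_1\cdots\alpha_n\,\frac{gh\,dx}{f_{x_1}\cdots f_{x_n}}\right),
\]
computed in the \v Cech complex on the partial derivatives.

\begin{cor}[{\cite[Theorem 1.8]{BW}}]
We have $c_f=(-1)^{n(n+1)/2}$.
\end{cor}

\begin{proof}
Take $Y=\mathbb A^n$, $c=1$, $W=tf$ and $r=1$. Put $\bK=k[t^{\pm1}]$ and $\cM=mf(V\setminus Y,W)$. Inverting $t$ identifies $mf(W)/mf_Y(W)$ with $\cM$, and $\cM$ with its $\bK$-linear structure is $mf(Q,f)$. Let $\rho$ be the natural map from $k$-linear to $\bK$-linear Hochschild chains. On forms, $\rho$ sets $dt=0$. It intertwines $\e$ with the $\Z/2$-graded HKR map.

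The cycle $\ell=t^{-1}[t]$ acts by the shuffle product on the $k$-linear Hochschild complex of any $\bK$-linear curved dg-category. It acts on forms as $dt/t$. We have $\ell^2=0$ and $\rho\ell=0$. Let $\Lambda=k[\ell]/(\ell^2)$. In a dg $\Lambda$-module $M$, call a chain $a$ \emph{admissible} if there is a finite sequence $a=a_0,a_1,\dots,a_m=0$ with $b(a_j)=\ell a_{j+1}$. Such sequences are the cycles of the standard complex for $k\otimes^{\mathbb L}_\Lambda M$. They can therefore be transported, up to boundaries, along $\Lambda$-linear quasi-isomorphisms, such as those defining $\e$ on $V\setminus Y$. If $a$ is admissible, then $\ell a$ and $\rho a$ are cycles.

The form $dx$ is admissible. To see this, write $f^m\,dx=df\wedge\theta$ for some $m\ge2$, take $a_j=(-tf)^jdx$ for $j<m$, and add $(-t)^{m-1}\ell\theta$ to $a_{m-1}$. Let $a\in C(\cM)$ be a corresponding admissible chain. Next, let $h$ generate the socle of the Milnor algebra, so that $\nu:=\langle dx,h\,dx\rangle_{\res}\ne0$. Since $fh\,dx$ is a multiple of $df$, there is a cycle $\omega'$ of degree $-n$ with $\rho\omega'=t^nh\,dx$. Let $a'\in C(\cM)$ be a cycle with $\e(a')=\omega'$. We evaluate both sides of Theorem \ref{main} on $(\ell a,a')$.

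\emph{The canonical pairing.} The functor $\Hom$ of $\cM$ factors through the category $\cF_\bK$ of dg $\bK$-modules with finitely generated cohomology. By associativity of the shuffle product, $\zeta=\Hom_*(a\times\overline{a'})$ is an admissible chain of degree zero in $C(\cF_\bK)$, and $\Hom_*(\ell a\times\overline{a'})=\ell\zeta$. The class of $\rho\zeta$ is $\eta_{mf}(\rho a,\rho a')\in k$. The quasi-isomorphisms
\[
C(\cF_\bK)\leftarrow C(\bK)\to\bK\otimes\Lambda
\]
are $\Lambda$-linear and compatible with $\rho$. They show that $\ell\zeta$ is homologous to $\eta_{mf}(\rho a,\rho a')\,\ell$.

To compute $\tau(\ell)$, apply Lemma \ref{modminus} to $P\to P[t^{-1}]$ for perfect dg $k[t]$-modules $P$, and then Theorem \ref{traceres} to $\Spec k[t]$. With $\beta$ the \v Cech variable for $t$, we get
\[
\tau(\ell)=\trace(\partial\ell)=-\res(-\beta\,dt/t)=1.
\]
Thus $K_\cM(\ell a,a')=\eta_{mf}(\rho a,\rho a')$.

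\emph{The residue pairing.} The class $\e(\ell a)=\frac{dt}t\,dx$ lifts to the cycle
\[
\frac{dt}t\prod_{i=1}^n\Bigl(dx_i-\frac{\alpha_i}{tf_{x_i}}\Bigr)
\]
with supports over the origin; compare \cite[\S4.5]{BW}. Its product with $\overline{\omega'}$ is $\frac{dt}t\,\xi$, where $\xi=\alpha_1\cdots\alpha_n\,h\,dx/(f_{x_1}\cdots f_{x_n})$. Moving $dt$ past the $\alpha_i$ and using \eqref{normal}, we find
\[
K_W(\e(\ell a),\e(a'))=\res\Bigl(-\beta\,\frac{dt}t\,\xi\Bigr)=(-1)^{n+1}\nu.
\]

Theorem \ref{main}, with $N=n+1$, now gives
\[
\eta_{mf}(\rho a,\rho a')=(-1)^{(n+1)(n+2)/2+n+1}\,\nu=(-1)^{n(n+1)/2}\,\nu.
\]
Since $c_f\,\eta_{mf}(\rho a,\rho a')=\nu\ne0$, the result follows.
\end{proof}

\end{document}
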